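\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\Cl}{\operatorname{Cl}}
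\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Heegner divisors in full generalized Jacobians]{Heegner divisors in full generalized Jacobians\\ and the constants of Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier and Li proved that the Heegner divisors on a modular curve generate a weakly holomorphic modular form of weight $3/2$ with values in a quotient of the generalized Jacobian of a cuspidal modulus. We lift this form to the whole generalized Jacobian, torus included. The main step answers a question of theirs: the constants of absolute value one in the expansions of a Borcherds product at the various cusps agree up to roots of unity. We prove this in every signature $(n,2)$ and extend the modularity theorem to generalized class groups of toroidal compactifications, which answers a second question. We also show that modularity on a curve fails as soon as one non-cuspidal point is added to a non-zero cuspidal modulus.
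\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gross, Kohnen and Zagier \cite{GKZ}, the classes of Heegner divisors in the Jacobian of $X_0(N)$ are the Fourier coefficients of a cusp form of weight $3/2$. Borcherds \cite{Bo2} reproved this with his automorphic products and extended it to orthogonal Shimura varieties of any dimension. Versions on toroidal compactifications are due to Bruinier and Zemel \cite{BZ} and to Engel, Greer and Tayou \cite{EGT}.

Gross \cite{Gr} noticed that Zagier's theorem on traces of singular moduli \cite{Za} is a statement of the same kind about a generalized Jacobian of $X(1)$. Bruinier and Li \cite{BL} developed this idea for a modular curve $X$ of any level and any cuspidal modulus $\frakm$. Their generating series is a weakly holomorphic modular form with values in a quotient $J^{\rm add}_\frakm(X)$ of the generalized Jacobian $J_\frakm(X)$. This quotient discards the maximal torus and the classes of all cuspidal divisors.

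The obstacle to working in $J_\frakm(X)$ is that the expansion of a Borcherds product at each cusp contains an undetermined constant of absolute value one. Bruinier and Li ask whether these constants are roots of unity \cite[Remark~4.4]{BL}. Kudla raises the problem of comparing the analogous constants at one-dimensional cusps in the introduction of \cite{Ku}. Bruinier and Li also ask for a version of their theorem in higher dimension \cite[Section~6.3]{BL}. In this paper we answer both of their questions and show that the modulus cannot be enlarged beyond the cusps.

To state the results, let $L$ be an isotropic even lattice of signature $(1,2)$ with dual $L'$. Let $X$ be its modular curve, $S$ the set of cusps, and $s_0\in S$ a base point. A cusp $s$ is represented by a primitive isotropic vector $\ell_s$, and we write $(\ell_s,L)=N_s\Z$ and $e(x)=e^{2\pi ix}$. For $d\in\Q$ and a function $\varphi$ on $L'/L$, let $[Z^{\rm BL}(d,\varphi)]_\frakm\in J_\frakm(X)_\C$ be the class defined in \cite{BL}. For $d>0$ it is the class of a Heegner divisor minus a multiple of $(s_0)$.

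These classes need two corrections. The first uses mock modular forms $\beta_s=\sum_d\beta_s(d)q^d$ with rational coefficients, whose shadows are the unary theta functions of the cusps. The second uses the points $\langle x\rangle_s$ of the torus of $J_\frakm(X)$ with coordinate $x$ at $s$ and $1$ elsewhere. We put
\begin{align*}
[Z(d,\varphi)]_\frakm={}&[Z^{\rm BL}(d,\varphi)]_\frakm+\sum_{s\in S}\beta_s(d,\varphi)\,[(s)-(s_0)]_\frakm\\
&-\frac{\delta_{d,0}}2\sum_{s\in S}\sum_{a=1}^{N_s-1}\varphi(a\ell_s/N_s)\,\langle 1-e(a/N_s)\rangle_s .
\end{align*}
Let $\omega_L$ be the Weil representation of $L$. Our main result is the following (see Theorem~\ref{thm:mod}).

\begin{theorem}\label{thm:i1}
For every cuspidal modulus $\frakm$ we have
\[
\sum_d\,[Z(d)]_\frakm\, q^d\in M^!_{3/2}(\omega_L^\vee)\otimes J_\frakm(X)_\C .
\]
\end{theorem}

Both corrections vanish in $J_\frakm^{\rm add}(X)$, so this contains \cite[Theorem~4.2]{BL}. Neither can be omitted in general (Example~\ref{ex:curves}). As an application of the toric part we obtain a multiplicative analogue of Zagier's theorem for CM values of modular units (Corollary~\ref{cor:units}).

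As in \cite{Bo2} and \cite{BL}, the relations among the classes come from Borcherds products. The new ingredient is the next result (see Theorem~\ref{thm:const}).

\begin{theorem}\label{thm:i2}
Let $L$ be an isotropic even lattice of signature $(n,2)$ with $n\geq1$. Every Borcherds product for $L$ can be normalized so that the constants of absolute value one in its product expansions are roots of unity at all zero-dimensional cusps simultaneously.
\end{theorem}

The field of definition of a Borcherds product is controlled by work of Howard and Madapusi Pera \cite{HM}, but an algebraic number of absolute value one need not be a root of unity. Our argument is analytic. For large $n$ any two cusps are joined by a chain of boundary curves. Along such a curve the leading Fourier--Jacobi coefficient is a quotient of Jacobi theta functions, as shown by Gritsenko and Nikulin \cite{GN} in special cases and by Kudla \cite{Ku} in general. The theta transformation law lets us compare the constants at two cusps of the curve. We then descend to small $n$ by Borcherds' embedding trick \cite[Section~8]{Bo1}.

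The range of moduli in Theorem~\ref{thm:i1} is maximal in the following sense (see Theorem~\ref{thm:conv}).

\begin{theorem}\label{thm:i3}
If the support of $\frakm$ contains a cusp and a point which is not a cusp, then the Heegner divisors span a subspace of infinite dimension in $J_\frakm(X)_\C$. No correction by cuspidal divisors, or by terms of non-positive index, makes their generating series modular.
\end{theorem}

Finally, let $n\geq 2$ and let $X$ be a toroidal compactification of the modular variety of $L$, given by smooth fans. Following the proposal made in \cite{BL} for $X(1)\times X(1)$, we form a class group $\Cl_\frakm(X)_\C$ of divisors with local equations at the zero-dimensional boundary strata. We define explicit special classes of every index in it and prove (see Theorem~\ref{thm:high}):

\begin{theorem}\label{thm:i4}
Let $\frakm$ be supported on the zero-dimensional strata, or let $\frakm$ be an effective boundary divisor with multiplicities at most one over the one-dimensional cusps. Then the generating series of the special classes lies in $M^!_{1+n/2}(\omega_L^\vee)\otimes\Cl_\frakm(X)_\C$.
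\end{theorem}

For other boundary moduli the series can have infinitely many terms of negative index, and modularity holds in a projective limit (Remark~\ref{rem:limit}). As in \cite{BL}, all modularity statements disregard torsion. We do not determine the roots of unity in Theorem~\ref{thm:i2}.

Sections 2 and 3 fix notation and state the results that we quote. Theorem~\ref{thm:i2} is proved in Section~4 and Theorem~\ref{thm:i1} in Section~5. Sections 6 and 7 treat non-cuspidal moduli and higher dimension.

\section{Generalized Jacobians}

Let $X$ be a smooth projective curve over $\C$, let $S\subset X$ be finite, and let $\frakm=\sum_{s\in S}m_s(s)$ with $m_s\geq0$. Fix a local parameter $\pi_s$ at each $s\in S$. For a non-zero meromorphic germ $g$ at $s$ put $g_s=\pi_s^{-\ord_s(g)}g$. As in \cite[Section~2]{BL}, let $P_\frakm(X)$ be the group of divisors of those $g\in\C(X)^\times$ with $g_s=1+O(\pi_s^{m_s})$ for all $s\in S$, and set
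\[
\Cl_\frakm(X)=\Div(X)/P_\frakm(X),\qquad J_\frakm(X)=\Div^0(X)/P_\frakm(X).
\]
The second group consists of the complex points of the generalized Jacobian \cite[Chapter~V]{Se}. The points over any field of definition form a subgroup, so relations may be checked over $\C$. A subscript $\Q$ or $\C$ on an abelian group denotes the tensor product over $\Z$.

Let $u$ be a holomorphic germ at $s$ with $u(s)\neq0$. Choose $h\in\C(X)^\times$, without zeros or poles in $S$, such that $h=u+O(\pi_s^{m_s})$ at $s$ and $h=1+O(\pi_t^{m_t})$ at all other $t\in S$. The class
\[
\langle u\rangle_s=[\dv(h)]_\frakm
\]
does not depend on $h$, and $u\mapsto\langle u\rangle_s$ is a homomorphism. By the definition of $P_\frakm(X)$,
\begin{equation}\label{eq:princ}
[\dv(g)]_\frakm=\sum_{s\in S}\langle g_s\rangle_s\qquad(g\in\C(X)^\times).
\end{equation}
If $\zeta$ is a root of unity, then $\langle\zeta\rangle_s$ is torsion, and replacing $\pi_s$ by $\zeta\pi_s$ does not change $\Cl_\frakm(X)_\Q$.

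\section{Modular varieties}

Let $(L,Q)$ be an isotropic even lattice of signature $(n,2)$, $n\geq1$, with $Q(x)=\frac12(x,x)$, and put $V=L_\Q$. Let $\tD$ be one of the two components of
\[
\{z\in L_\C:\ (z,z)=0,\ (z,\bar z)<0\},
\]
and put $\calD^+=\tD/\C^\times$. Let $\Gamma$ be the discriminant kernel of $\operatorname{SO}^+(L)$ and $Y_\Gamma=\Gamma\backslash\calD^+$. A meromorphic modular form of weight $k$ is a $\Gamma$-invariant meromorphic function on $\tD$ which is homogeneous of degree $-k$ and meromorphic at the boundary. For $n=1$ it has classical weight $2k$. We identify a $\Gamma$-invariant divisor on $\calD^+$ with the $\Q$-divisor on $Y_\Gamma$ of which it is the pull-back.

A point of $\tD$ is never orthogonal to a non-zero real isotropic vector. For a primitive isotropic $\ell\in L$ we may therefore identify $\calD^+$ with
\[
\calH_\ell=\{z\in\tD:\ (z,\ell)=1\}.
\]
Write $(\ell,L)=N_\ell\Z$ with $N_\ell>0$, and put
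\[
K_\ell=(L\cap\ell^\perp)/\Z\ell,\qquad \Xi_\ell=(L'\cap\ell^\perp)/\Z\ell .
\]
The lattice $K_\ell$ has signature $(n-1,1)$. The torsion subgroup of $\Xi_\ell$ is generated by $\ell/N_\ell$, and the quotient by it is $K_\ell'$. For $z\in\calH_\ell$ let $y=y(z)$ be the class of $\Im z$ in $K_\ell\otimes\R$. It ranges over a component $\calC_\ell$ of the cone of negative vectors, and $(z,\bar z)=4Q(y)$.

\subsection{The Weil representation}
We use the Weil representation $\omega_L$ of $\operatorname{Mp}_2(\Z)$ on the space $S_L$ of functions $L'/L\to\C$, normalized as in \cite[Section~3.1]{BL}. Let
\[
f=\sum_m c(m)q^m\in M^!_{1-n/2}(\omega_L),\qquad q=e(\tau),
\]
be a weakly holomorphic modular form. Each $c(m)$ is an even function supported on the classes $\mu$ with $Q(\mu)\equiv-m\bmod\Z$. For $\lambda\in L'$ we write $c_\lambda=c(-Q(\lambda))(\lambda)$.

Let $H$ be a complex vector space and $A=\sum_d a(d)q^d$ a formal Laurent series with $a(d)\in\Hom(S_L,H)$. Suppose that $a(d,\varphi)$ depends only on the values $\varphi(\mu)+\varphi(-\mu)$ with $Q(\mu)\equiv d\bmod \Z$. All generating series below have this property. Put
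\[
\{f,A\}=\sum_d a(d,c(-d)).
\]

\begin{proposition}\label{prop:crit}
The series $A$ lies in $M^!_{1+n/2}(\omega_L^\vee)\otimes H$ if and only if $\{f,A\}=0$ for all $f\in M^!_{1-n/2}(\omega_L)$ with integral coefficients.
\end{proposition}

For $H=\C$ this is Borcherds' criterion \cite[Theorem~3.1]{Bo2} in the form \cite[Proposition~4.3]{BL}, combined with the existence of an integral basis \cite{McG}. The general case follows by applying linear functionals, since forms of bounded pole order make up a space of finite dimension.

\subsection{Heegner divisors and Borcherds products}
For $d>0$ and $\varphi\in S_L$ the Heegner divisor on $Y_\Gamma$ is
\[
Y(d,\varphi)=\frac12\sum_{\lambda\in L',\ Q(\lambda)=d}\varphi(\lambda)\cdot\lambda^\perp .
\]
For $n=1$ this agrees with \cite[Section~3.2]{BL}.

Assume that $f$ has integral coefficients and that $c_0$ is even, doubling $f$ if necessary. The hyperplanes $\lambda^\perp$ with $\lambda\in\Xi_\ell$, $Q(\lambda)>0$ and $c_\lambda\ne0$ form a locally finite family of walls in $\calC_\ell$. We call the components of their complement Weyl chambers. Put
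\[
C_\ell(f)=\prod_{a=1}^{N_\ell-1}|1-e(a/N_\ell)|^{c_{a\ell/N_\ell}/2}.
\]

\begin{theorem}[{Borcherds \cite[Theorem~13.3]{Bo1}, \cite[Correction]{Bo2}}]\label{thm:bor}
There is a meromorphic modular form $\Psi$ of weight $c_0/2$ for $\Gamma$, with a character of finite order, whose divisor on $Y_\Gamma$ is $\sum_{d>0}Y(d,c(-d))$ and which has the following property. For every $\ell$ and every Weyl chamber $W\subset\calC_\ell$ there is a vector $\rho_{\ell,W}\in L_\R\cap\ell^\perp$, unique modulo $\Z\ell$, such that
\begin{equation}\label{eq:prod}
\Psi(z)=e((\rho_{\ell,W},z))\,C_\ell(f)\prod_{\substack{\lambda\in\Xi_\ell\\(\lambda,W)>0}}\big(1-e((\lambda,z))\big)^{c_\lambda}
\end{equation}
for $z\in\calH_\ell$ with $|Q(y)|$ large.
\end{theorem}

The class of $\rho_{\ell,W}$ modulo $\R\ell$ is the usual Weyl vector. Since $(\ell,z)=1$, we have been able to absorb the undetermined constant of absolute value one into $\rho_{\ell,W}$.

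Only finitely many walls separate two chambers. The identity
\begin{equation}\label{eq:flip}
1-e(x)=e(x+\tfrac12)(1-e(-x))
\end{equation}
gives
\begin{equation}\label{eq:wall}
\rho_{\ell,W'}\equiv\rho_{\ell,W}+\sum_{(\lambda,W)>0>(\lambda,W')}c_\lambda\,(\lambda+\ell/2)\pmod{\Z\ell}.
\end{equation}
There is a constant $T$ such that $\sum_{(\lambda,W)>0}|c_\lambda\, e((\lambda,z))|$ converges locally uniformly for $|Q(y)|>T$. Indeed, $|c_\lambda|\ll \exp(C|Q(\lambda)|^{1/2})$ for some $C$, we have $(\lambda,y)^2\geq4Q(\lambda)Q(y)$, and the number of $\lambda$ with $c_\lambda\neq0$ and $|(\lambda,y)|\leq x$ grows polynomially in $x$.

\subsection{Weyl vectors}
For $M\geq1$ and $r\in\Z/2M\Z$ let $\theta_{M,r}=\sum_{b\equiv r\,(2M)}q^{b^2/4M}$. By \cite[Theorem~3.7]{BF} there is a harmonic Maass form $G_M=(G_{M,r})_r$ of weight $3/2$, for the representation dual to that of $\theta_M$, with
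\[
\xi_{3/2}G_M=\frac{\sqrt M}{8\pi}\,\theta_M .
\]
We fix one for each $M$ and denote its holomorphic part by $G_M^+$. Bruinier and Schwagenscheidt \cite{BS} construct such forms with $G_M^+$ rational, but any choice will do.

Let $\nu\in K_\ell$ be primitive and in the closure of $\calC_\ell$. We define a Laurent series $\beta_{\ell,\nu}$ with coefficients in $S_L^\vee$. If $Q(\nu)=-M<0$, put
\[
\beta_{\ell,\nu}(\tau,\varphi)=\sum_{r=0}^{2M-1}G^+_{M,r}(\tau)\sum_{\lambda\in\Xi_\ell,\ (\lambda,\nu)=r}\varphi(\lambda)\,q^{Q(\lambda)+r^2/4M}.
\]
If $Q(\nu)=0$, let $J\subset L$ be the inverse image of $\Z\nu$ and put
\[
\beta_{\ell,\nu}(\tau,\varphi)=\frac{E_2(\tau)}{24}\sum_{\lambda\in(L'\cap J^\perp)/J}\varphi(\lambda)\,q^{Q(\lambda)},\qquad E_2=1-24\sum_{d\geq1}\sigma_1(d)q^d .
\]
The next lemma restates known formulas; compare \cite{BS}, \cite{BZ}, \cite{EGT}.

\begin{lemma}\label{lem:weyl}
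If $\nu$ lies in the closure of $W$, then $(\rho_{\ell,W},\nu)=\{f,\beta_{\ell,\nu}\}$.
\end{lemma}

\begin{proof}
For $Q(\nu)=0$ this is part of \cite[Theorem~10.4]{Bo1}. Let $Q(\nu)=-M$. By the definition of the Weyl vector in \cite[Section~10]{Bo1}, the left side is $\sqrt M/8\pi$ times the regularized theta lift for $K_\ell$ at the line $\R\nu$. Sorting the terms of the Siegel theta function by $(\lambda,\nu)$ identifies this lift with the regularized Petersson product $(g,\theta_M)$, where $g$ is the weakly holomorphic form of weight $1/2$ with components
\[
g_r(\tau)=\sum_{\lambda\in\Xi_\ell,\ (\lambda,\nu)=r}f(\tau)(\lambda)\,q^{Q(\lambda)+r^2/4M}.
\]
By Stokes' theorem, as in \cite[Proposition~3.5]{BF}, the product $(g,\xi_{3/2}G_M)$ is the constant term of $\sum_rg_rG^+_{M,r}$. This constant term is $\{f,\beta_{\ell,\nu}\}$.
\end{proof}

\section{The constants of a Borcherds product}

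Let $f$ and $\Psi$ be as in Theorem~\ref{thm:bor}. The precise form of Theorem~\ref{thm:i2} is the following.

\begin{theorem}\label{thm:const}
After multiplying $\Psi$ by one constant of absolute value one, we have $\rho_{\ell,W}\in V$ for all $\ell$ and $W$.
\end{theorem}

We say that $\Psi$ has \emph{phase} $\kappa\in\R/\Q$ at $\ell$ if $\rho_{\ell,W}\in\kappa\ell+V$. By \eqref{eq:wall} this does not depend on $W$. We must show that $\Psi$ has a phase at every $\ell$ and that all these phases agree.

\subsection{Two cusps on a boundary curve}
Let $\ell_1,\ell_2$ be a basis of a primitive isotropic sublattice $J\subset L$ of rank two. The function $w=(z,\ell_2)$ takes no real values on $\calH_{\ell_1}$. We order the basis so that $v=\Im w>0$. For $t\geq0$ put
\[
z_t=z+it(w\ell_1-\ell_2).
\]
This is a point of $\calH_{\ell_1}$ with the same $w$. It satisfies $y(z_t)=y-t\ell_2$ and $Q(y(z_t))=Q(y)-tv$.

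Choose $d_0>0$ such that $c_\lambda=0$ for $Q(\lambda)>d_0$. On $L'\cap J^\perp$ the number $c_\lambda$ depends only on $\lambda$ modulo $J$. Since $J^\perp/J$ is positive definite, only finitely many non-zero classes have $c_\lambda\neq0$. Let $\calR$ be a set of representatives for them. The quotient of the odd Jacobi theta function by $\eta$ is
\begin{equation}\label{eq:theta}
\vartheta(x,w)=e\Big(\frac w{12}+\frac x2\Big)\prod_{j\geq1}\big(1-e(x+jw)\big)\prod_{j\leq0}\big(1-e(-x-jw)\big),
\end{equation}
and we have the classical formulas
\begin{equation}\label{eq:trans}
\vartheta(x/w,-1/w)=-i\,e(x^2/2w)\,\vartheta(x,w),\qquad\eta(-1/w)^2=-iw\,\eta(w)^2 .
\end{equation}

The following limit is essentially the leading coefficient in \cite[Theorem~2.1]{Ku}. We derive it from \eqref{eq:prod} in order to keep track of the constant.

\begin{lemma}\label{lem:limit}
For every Weyl chamber $W\subset\calC_{\ell_1}$ there is a vector $\rho_1\in2\rho_{\ell_1,W}+V$ such that
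\[
\lim_{t\to\infty}e(-(\rho_1,z_t))\,\Psi(z_t)^2=\eta(w)^{2c_0}\prod_{\lambda\in\calR}\vartheta((\lambda,z),w)^{c_\lambda}\in\C^\times
\]
for all $z\in\calH_{\ell_1}$ with $y\in W$ and $|Q(y)|>\max(T,d_0v^2)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Xi_{\ell_1}$ with $c_\lambda\neq0$, and suppose that $a=-(\lambda,\ell_2)\geq1$. The vector $\lambda+(a/v)y$ of the Lorentzian space $K_{\ell_1}\otimes\R$ is orthogonal to the isotropic vector $\ell_2$, so its norm is non-negative. Hence
\[
\frac av(\lambda,y)\geq\frac{a^2}{v^2}|Q(y)|-Q(\lambda)>0 .
\]
Applying this to $-\lambda$, we see that every $\lambda$ which contributes to \eqref{eq:prod} has $(\lambda,\ell_2)\leq0$. Now
\[
e((\lambda,z_t))=e((\lambda,z))\exp(2\pi t(\lambda,\ell_2)).
\]
By dominated convergence, $e(-2(\rho_{\ell_1,W},z_t))\Psi(z_t)^2$ tends to the non-zero number
\begin{equation}\label{eq:lim}
C_{\ell_1}(f)^2\prod_{\substack{\mu\in(L'\cap J^\perp)/\Z\ell_1\\(\mu,W)>0}}\big(1-e((\mu,z))\big)^{2c_\mu}.
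\end{equation}

Call a function elementary if it has the form $e((\delta,z))$ with $\delta\in V\cap J^\perp$. Such a function takes the same value at $z$ and $z_t$. Roots of unity are elementary, since $(\ell_1,z)=1$. It suffices to show that \eqref{eq:lim} differs from the asserted limit by an elementary function.

The vectors $\mu\in J$ contribute $\prod_{j\geq1}(1-e(jw))^{2c_0}$ to \eqref{eq:lim}. This is $\eta(w)^{2c_0}$ up to an elementary factor. For $\lambda\in\calR$, formula \eqref{eq:theta} writes $\vartheta((\lambda,z),w)$ as an elementary function times one factor $1-e(\pm(\mu,z))$ for each $\mu\in(\lambda+J)/\Z\ell_1$. We have $(\pm\mu,W)>0$ for all but finitely many $\mu$. Among the remaining factors, those with $\mu$ not torsion can be reversed by \eqref{eq:flip}. Those with $\mu$ torsion are roots of unity times their absolute values. Both changes cost only elementary factors.

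After these changes, take the product over $\calR$ with exponents $c_\lambda$. Each $\mu\notin J$ with $(\mu,W)>0$ then occurs twice, once from $\mu$ and once from $-\mu$. The non-zero torsion elements give $C_{\ell_1}(f)^2$. This is the remaining part of \eqref{eq:lim}.
\end{proof}

\begin{proposition}\label{prop:adj}
If $n\geq3$, then $\Psi$ has a phase at $\ell_1$ and at $\ell_2$, and the two phases agree.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:limit} to the basis $(\ell_1,\ell_2)$ and the point $z$, and also to the basis $(\ell_2,-\ell_1)$ and the point $z/w\in\calH_{\ell_2}$. In the second application $w$ becomes $-1/w$ and $z_t$ becomes $z_t/w$. The hypotheses of both applications hold, with fixed chambers $W_1$ and $W_2$, on some non-empty connected open set $U\subset\calH_{\ell_1}$. To find $U$, replace any point $z$ by $z_t$ with $t$ large and move it off the walls. Let $\rho_j\in2\rho_{\ell_j,W_j}+V$ be the resulting vectors.

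We have $\Psi(z_t/w)^2=w^{c_0}\Psi(z_t)^2$. Dividing the two limits and using \eqref{eq:trans}, we find
\[
\lim_{t\to\infty}e\big((\rho_1,z_t)-(\rho_2,z_t)/w\big)=\varepsilon\, e(Q_f(z)/w),\qquad Q_f(z)=\frac12\sum_{\lambda\in\calR}c_\lambda(\lambda,z)^2,
\]
with $\varepsilon^4=1$. The argument on the left is an affine function of $t$. As the limit exists and is not zero, this function is constant. Thus $(\rho_1,z)-(\rho_2,z)/w-Q_f(z)/w$ is equal to a constant $r\in\frac14\Z$ on $U$.

Consider the real quadratic form
\[
F(x)=(\rho_1,x)(\ell_2,x)-(\rho_2,x)(\ell_1,x).
\]
We have shown that $F-Q_f-r(\ell_1,\cdot)(\ell_2,\cdot)$ vanishes on an open subset of the irreducible quadric $Q=0$. It therefore equals $hQ$ for some $h\in\R$. On $V\cap J^\perp$ this reads $-Q_f=hQ$. The form $Q_f$ is rational, and $Q$ does not vanish identically on $J^\perp$ because $n\geq3$. Hence $h\in\Q$, and so $F$ is rational.

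Choose $\ell_1^*,\ell_2^*\in V$ with $(\ell_i^*,\ell_j)=\delta_{ij}$. Then $(\rho_1,\ell_2^*)=F(\ell_2^*)$ and $(\rho_2,\ell_1^*)=-F(\ell_1^*)$ are rational. Inserting $\ell_2^*$, and then $\ell_1^*$, as one argument of the bilinear form of $F$ gives
\[
\rho_1\in(\rho_2,\ell_2^*)\ell_1+V,\qquad\rho_2\in(\rho_1,\ell_1^*)\ell_2+V .
\]
The first inclusion also shows that $(\rho_1,\ell_1^*)\equiv(\rho_2,\ell_2^*)\bmod\Q$. Half of this number is the phase at both cusps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:const}}
Suppose first that $n\geq5$. Any two primitive vectors of $\Z^2$ are joined by a chain in which consecutive vectors form a basis. By Proposition~\ref{prop:adj}, the phase therefore exists and is constant on the primitive vectors of each isotropic plane. Let $\ell$ and $\ell'$ be primitive isotropic vectors. By Meyer's theorem $K_\ell$ is isotropic, so $\ell$ lies in a rational isotropic plane. This plane contains a primitive vector $\ell''$ orthogonal to $\ell'$, and $\ell''$ and $\ell'$ again lie in a common isotropic plane. So the phases at $\ell$ and $\ell'$ agree, which proves the theorem for $n\geq5$.

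Now let $n\geq1$ be arbitrary. We combine the embedding trick with the quasi-pullback construction; see \cite{Ma} for the latter. Replacing $f$ by $2f$ and $\Psi$ by $\Psi^2$, we may assume that all coefficients of $f$ are even. Let $\Lambda$ be a positive definite even unimodular lattice of rank $24$. Then $f/\Delta$ is an input form for $L\oplus\Lambda$, with coefficients $\tilde c$, say. By the case just proved, its Borcherds product $\widetilde\Psi$ can be normalized so that all its vectors $\rho$ are rational. Put
\[
\Psi_\Lambda=\Big(\widetilde\Psi(z)\prod_{\alpha\in(\Lambda\setminus\{0\})/\pm1}\big(2\pi(\alpha,z)\big)^{-\tilde c_\alpha}\Big)\Big|_{\tD}.
\]
The finite product removes exactly those components of the divisor which contain $\tD$. So $\Psi_\Lambda$ is a non-zero meromorphic function. The form $f_\Lambda=f\Theta_\Lambda/\Delta$ has the coefficients $c^\Lambda_\lambda=\sum_{\alpha\in\Lambda}\tilde c_{\lambda+\alpha}$, and $\Psi_\Lambda$ is homogeneous of degree $-c_0^\Lambda/2$.

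Let $\ell\in L$ be primitive isotropic. Choose $y_0\in\calC_\ell$ which is orthogonal to no non-torsion element of $\Xi_\ell$. Expand $\widetilde\Psi$ at $\ell$ with respect to a chamber whose closure contains $y_0$. The factors are indexed by vectors $\lambda+\alpha\in\Xi_\ell\oplus\Lambda$, and they restrict to $\calH_\ell$ as follows.
\begin{itemize}
\item If $\lambda$ is not torsion, the factor occurs exactly when $(\lambda,y_0)>0$. The product over all $\alpha$ restricts to $(1-e((\lambda,z)))^{c^\Lambda_\lambda}$.
\item If $\lambda=0$, one of each pair $\pm\alpha\ne0$ occurs. The quotient $(1-e(\pm(\alpha,z)))/2\pi(\alpha,z)$ restricts to $\mp i$.
\item If $\lambda=a\ell/N_\ell\neq0$, one of each pair $\pm\alpha\neq0$ occurs, and the factor restricts to $(1-e(a/N_\ell))^{\tilde c_{\lambda+\alpha}}$. Since $\tilde c_{\lambda+\alpha}=\tilde c_{-\lambda-\alpha}$, all these factors together with $C_\ell(f/\Delta)$ give $C_\ell(f_\Lambda)$ times a root of unity.
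\end{itemize}
Hence there is a \emph{rational} vector $\rho^\Lambda_\ell\in V$ such that
\[
\Psi_\Lambda(z)=e((\rho_\ell^\Lambda,z))\,C_\ell(f_\Lambda)\prod_{(\lambda,y_0)>0}\big(1-e((\lambda,z))\big)^{c^\Lambda_\lambda}
\]
for $z\in\calH_\ell$ with $|Q(y)|$ large.

Let $\Lambda_1=E_8^3$ and let $\Lambda_2$ be the Leech lattice. Then $\Theta_{\Lambda_1}-\Theta_{\Lambda_2}=720\Delta$, so $f_{\Lambda_1}-f_{\Lambda_2}=720f$. The function $G=\Psi^{720}\Psi_{\Lambda_2}/\Psi_{\Lambda_1}$ is homogeneous of degree zero. In its expansion at any $\ell$, the infinite products and the constants $C_\ell$ cancel. By analytic continuation,
\[
G(z)=e\big((\delta_\ell,z)/(\ell,z)\big)\quad\text{on }\tD,\qquad\text{with }\delta_\ell\in720\rho_{\ell,W}+V .
\]

Given $\ell$, choose a primitive isotropic $\ell'$ with $(\ell,\ell')\neq0$. After changing $\delta_{\ell'}$ by an element of $\Z\ell'$, the arguments in the two expressions for $G$ are equal. Then the quadratic form $(\delta_\ell,\cdot)(\ell',\cdot)-(\delta_{\ell'},\cdot)(\ell,\cdot)$ is a multiple of $Q$. It vanishes on the non-degenerate space $\{\ell,\ell'\}^\perp\neq0$, so it is zero. This forces $\delta_\ell\in\R\ell$. Thus $G$ is a constant $e(\kappa)$ with $\kappa\in\R$, and $\delta_\ell\in\kappa\ell+\Z\ell$ for every $\ell$. Therefore $\Psi$ has phase $\kappa/720$ at every $\ell$. \qed

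\section{A Gross--Kohnen--Zagier theorem in the full generalized Jacobian}

Let $n=1$. Let $X$ be the compactification of $Y_\Gamma$, let $S$ be its set of cusps, and let $\frakm$ be supported on $S$. For each $s\in S$ fix a primitive isotropic vector $\ell=\ell_s$ representing it. Let $\nu$ be the generator of $K_\ell$ in $\calC_\ell$, and put $\beta_s=\beta_{\ell,\nu}$. As local parameter we take $q_s=e((\nu^*,z))$ for $z\in\calH_\ell$, where $\nu^*\in V\cap\ell^\perp$ satisfies $(\nu^*,\nu)=1$. Up to a root of unity this is the parameter used in \cite{BL}.

Theorem~\ref{thm:const} says that the leading coefficient of the normalized $\Psi$ at $s$, called $R_I$ in \cite{BL}, is $C_\ell(f)$ times a root of unity.

For $0\neq\lambda\in\Xi_\ell$, the function $e((\lambda,z))$ is a root of unity times $q_s^{(\lambda,\nu)}$. Put
\[
b_\lambda=\begin{cases}1-e((\lambda,z)),&(\lambda,\nu)\geq0,\\ 1-e(-(\lambda,z)),&(\lambda,\nu)<0.\end{cases}
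\]
This is a unit at $s$. For $\lambda=a\ell/N_\ell$ it is the constant $1-e(a/N_\ell)$.

We expand modular forms at $s$ by restricting them to $\calH_\ell$. By \eqref{eq:princ} there is a unique class $[\calT]_\frakm\in\Cl_\frakm(X)_\Q$, that of the tautological bundle, such that
\begin{equation}\label{eq:taut}
k[\calT]_\frakm=[\dv(G)]_\frakm-\sum_{s\in S}\langle G_s\rangle_s
\end{equation}
for every non-zero meromorphic modular form $G$ of any weight $k$. For $d\leq0$ define
\[
[Y(d,\varphi)]_\frakm=-\frac{\delta_{d,0}}2\varphi(0)[\calT]_\frakm-\frac12\sum_{s\in S}\ \sum_{\substack{0\neq\lambda\in\Xi_{\ell_s}\\Q(\lambda)=d}}\varphi(\lambda)\langle b_\lambda\rangle_s .
\]
For $d<0$ this is the class in \cite[Lemma~4.1]{BL}, and it vanishes for $d\ll0$. For $d=0$ the double sum is new. For all $d$ we put
\[
[Z(d,\varphi)]_\frakm=[Y(d,\varphi)]_\frakm-\deg\big([Y(d,\varphi)]_\frakm\big)[(s_0)]_\frakm+\sum_{s\in S}\beta_s(d,\varphi)[(s)-(s_0)]_\frakm .
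\]
These are the classes of the introduction.

\subsection{The modularity theorem}

\begin{theorem}\label{thm:mod}
We have
\begin{align*}
\widetilde A_\frakm&:=\sum_d[Y(d)]_\frakm\,q^d+\sum_{s\in S}\beta_s(\tau)[(s)]_\frakm\in M^!_{3/2}(\omega_L^\vee)\otimes\Cl_\frakm(X)_\C,\\
A_\frakm&:=\sum_d[Z(d)]_\frakm\,q^d\in M^!_{3/2}(\omega_L^\vee)\otimes J_\frakm(X)_\C .
\end{align*}
\end{theorem}

\begin{proof}
The second series is the image of the first under $D\mapsto D-\deg(D)(s_0)$. By Proposition~\ref{prop:crit} it suffices to prove that $\{f,\widetilde A_\frakm\}=0$ for integral $f$. Passing to a multiple of $f$, we may assume that $c_0$ is even and that $\Psi$ has trivial character. Normalize $\Psi$ as in Theorem~\ref{thm:const}.

By Theorem~\ref{thm:bor} and Lemma~\ref{lem:weyl},
\[
\dv(\Psi)=\sum_{d>0}Y(d,c(-d))+\sum_{s\in S}\{f,\beta_s\}(s).
\]
At every cusp, $e((\rho_{\ell,W},z))$ is a root of unity times a power of $q_s$. Also $|1-e(a/N_\ell)|$ is a root of unity times $1-e(a/N_\ell)$. So \eqref{eq:prod} gives
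\[
\langle\Psi_s\rangle_s=\frac12\sum_{0\neq\lambda\in\Xi_{\ell_s}}c_\lambda\langle b_\lambda\rangle_s\qquad\text{in }J_\frakm(X)_\Q,
\]
where almost all terms vanish. Consequently
\[
\{f,\widetilde A_\frakm\}=[\dv(\Psi)]_\frakm-\sum_{s\in S}\langle\Psi_s\rangle_s-\frac{c_0}2[\calT]_\frakm ,
\]
and this is zero by \eqref{eq:taut}.
\end{proof}

\begin{example}\label{ex:curves}
We use the lattices of \cite[Section~5.1]{BL}. Let $X=X_0(p)$ with $p$ prime, $s_0=\infty$ and $\frakm=(0)+(\infty)$. Both cusps have $N_\ell=1$, so the series of \cite{BL} is $A_\frakm-\beta_0[(0)-(\infty)]_\frakm$. The Borcherds product of $2\theta_p$ is $\eta(w)^2\eta(pw)^2$, whence $\{\theta_p,\beta_0\}=(p+1)/24$. The function $\Delta(w)/\Delta(pw)$ has divisor $(p-1)((0)-(\infty))$ and leading coefficients $1$ and $p^{12}$ at the two cusps. So $[(0)-(\infty)]_\frakm$ has infinite order. By Proposition~\ref{prop:crit}, the uncorrected series is not modular in $J_\frakm(X)_\C$.

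For the analogous lattice of $X_0(4)$, the cusp $s=1/2$ has $N_\ell=2$. The new constant term is $-\frac12\varphi(\ell/2)\langle2\rangle_s$. It is non-zero when $\frakm$ contains $s$ and another cusp. A non-zero constant is not modular of weight $3/2$, so this term cannot be dropped either.
\end{example}

\subsection{Values of modular units}
Let $u\in\C(X)^\times$ have all its zeros and poles at the cusps. Define a homomorphism $N_u:\Div(X)\to\C^\times\otimes_\Z\C$ by sending $P\in Y_\Gamma$ to $u(P)$, and a cusp $s$ to the leading coefficient $u_s(s)$. We write the target additively.

\begin{corollary}\label{cor:units}
For $\frakm=\sum_{s\in S}(s)$ the map $N_u$ factors through $\Cl_\frakm(X)$, and
\[
N_u([Y(0)]_\frakm)+\sum_{d>0}N_u(Y(d))\,q^d+\sum_{s\in S}N_u((s))\,\beta_s(\tau)
\]
is a weakly holomorphic modular form of weight $3/2$ for $\omega_L^\vee$ with values in $\C^\times\otimes_\Z\C$.
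\end{corollary}

\begin{proof}
Weil reciprocity gives $N_u(\dv g)=\sum_s g_s(s)\otimes\ord_s(u)$ for $g\in\C(X)^\times$. This vanishes if $g_s(s)=1$ for all $s$. The classes of negative index are zero for this modulus, so the series is $N_u(\widetilde A_\frakm)$.
\end{proof}

If $u$ is not constant, the formula in the proof shows that $N_u$ is non-trivial on the torus. So it does not factor through $J^{\rm add}_\frakm(X)$.

\section{Non-cuspidal moduli}

We keep $n=1$ and allow any effective divisor $\frakm$ on $X$. In this section $Y(d)$ denotes the effective divisor $Y(d,\varphi)$, where $\varphi$ is the characteristic function of $L$. The coefficients of an element of $M^!_{3/2}(\omega_L^\vee)\otimes H$ span a subspace of $H$ of finite dimension, and there are only finitely many cusps. Hence Theorem~\ref{thm:i3} follows from the next result. Its proof uses reduction of CM points, in the spirit of the work of Campagna and Dill \cite{CD} on Hilbert class polynomials.

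\begin{theorem}\label{thm:conv}
Suppose that the support of $\frakm$ contains a cusp $s$ and a point $P\in Y_\Gamma$. Then the divisors $Y(d)$, $d>0$, which are disjoint from the support of $\frakm$ span a subspace of infinite dimension in $\Cl_\frakm(X)_\Q$.
\end{theorem}

\begin{proof}
Identify $\calD^+$ with $\H$, and $\Gamma$ with a subgroup of $\operatorname{PGL}_2^+(\Q)$ commensurable with $\operatorname{PSL}_2(\Z)$. Every CM point lies on some $Y(d)$, and all points of $Y(d)$ have the same CM field. Let $\calE$ be the finite set of fields of the CM points in the support of $\frakm$. Call $d$ good if $Y(d)\neq0$ and its field is not in $\calE$.

Suppose that the theorem is false. Then there are good indices $d_1,\dots,d_r$ such that, for every good $d$, some $g\in\C(X)^\times$ satisfies
\begin{equation}\label{eq:rel}
\dv(g)=e_0Y(d)-\sum_{i=1}^re_iY(d_i),\qquad e_0>0,\qquad g(P)=g(s)=1,
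\end{equation}
with integers $e_i$. The curve $X$, its cusps and its CM points are defined over $\overline\Q$, and therefore so is $g$. If the field of $d$ differs from those of the $d_i$, then $g$ is not constant. The equation $g(P)=1$ then shows that $P$ is algebraic.

Let $X_1\to X$ be the covering given by $\Gamma\cap\operatorname{PSL}_2(\Z)$. Choose points $P_1$ and $s_1$ above $P$ and $s$. For almost all primes $p$, the following statements hold at every place of $\overline\Q$ above $p$:
\begin{enumerate}
\item[(a)] $X_1$ has a smooth proper model on which $j:X_1\to\mathbb P^1$ is finite and flat;
\item[(b)] $j(P_1)$ is integral;
\item[(c)] no point above $Y(d_1),\dots,Y(d_r)$ has the same reduction as $P_1$.
\end{enumerate}
Choose such a place with $p\equiv-1$ modulo the discriminants of all fields in $\calE$. Then $p$ is inert in these fields.

Let $E$ be an elliptic curve over $\overline{\mathbb F}_p$ whose invariant is the reduction of $j(P_1)$. Its endomorphism algebra is either an imaginary quadratic field in which $p$ splits, or a definite quaternion algebra. In both cases it contains an imaginary quadratic field $F\notin\calE$. By Deuring's theorem \cite[Chapter~13, \S5]{La}, the curve $E$ lifts to characteristic zero together with any one of its endomorphisms. Hence there is a singular modulus $j_0$ with field $F$ which has the same reduction as $j(P_1)$. By (a), some point $P_2\in X_1$ with $j(P_2)=j_0$ has the same reduction as $P_1$. It lies above $Y(d)$ for a good $d$.

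Take $g$ as in \eqref{eq:rel} for this $d$ and pull it back to $X_1$. Over a number field of definition, scale it so that its divisor on the smooth model has no vertical part. By (c), $g$ is regular at the reduction of $P_1$, and it vanishes there because $g(P_2)=0$. Singular moduli are integral, so no CM point has the same reduction as the cusp $s_1$. Thus $g$ is a unit at the reduction of $s_1$. This contradicts $g(P_1)=g(s_1)$.
\end{proof}

\begin{remark}
Some hypothesis on $\frakm$ is needed, since $J_\frakm(X)$ is the ordinary Jacobian when $\deg\frakm=1$. We do not classify the moduli which contain no cusp.
\end{remark}

\section{Orthogonal Shimura varieties of higher dimension}

Let $n\geq2$, and let $X$ be the toroidal compactification of $Y_\Gamma$ given by an admissible family of smooth fans; see \cite{AMRT}, \cite{BZ}. Let $S$ be the finite set of its zero-dimensional strata. Each $s\in S$ is represented by a vector $\ell$ and a cone $\sigma$ spanned by a basis $\nu_1,\dots,\nu_n$ of $K_\ell$ in the closure of $\calC_\ell$. Choose $\nu_j^*\in V\cap\ell^\perp$ with $(\nu_i^*,\nu_j)=\delta_{ij}$. The functions $q_j=e((\nu_j^*,z))$ are coordinates on a neighborhood of $0\in\C^n$ which maps finitely onto a neighborhood of $s$. We call it the chart at $s$. Let $\calO_s=\C\{q_1,\dots,q_n\}$, with maximal ideal $\frakn_s$.

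Every prime boundary divisor is the image of a hyperplane $q_j=0$ in some chart. We divide it by its ramification index and denote the result by $B$. Then $B$ pulls back to a reduced divisor in each chart. Its equation $q_{B,s}$ there is a product of coordinates. For each $B$ we choose one such hyperplane and put $\beta_B=\beta_{\ell,\nu_j}$. We use the standard fact that Borcherds products are meromorphic on $X$; see \cite{BZ}, \cite{Ku}.

\subsection{Generalized class groups}
A modulus is a family $\frakm=(\frakm_s)$ of ideals $\frakm_s\subset\calO_s$. Consider the pairs $(D,(h_s))$, where $D$ is a $\Q$-divisor on $X$ and $h_s\in\operatorname{Frac}(\calO_s)^\times\otimes\Q$ is an equation for $D$ in the chart at $s$. Let $\Cl_\frakm(X)_\Q$ be the space of these pairs modulo the span of the pairs
\[
(\dv(g),(gu_s)),\qquad g\in\C(X)^\times,\quad u_s\in\calO_s^\times\cap(1+\frakm_s).
\]
For a non-zero meromorphic modular form $G$ of weight $k$, the class of $(\dv(G),(G|_{\calH_\ell}))$ equals $k[\calT]_\frakm$, with $[\calT]_\frakm$ independent of $G$.

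For $\lambda\in\Xi_\ell$ put $a(\lambda)=((\lambda,\nu_j))_j\in\Z^n$. In multi-index notation we have $e((\lambda,z))=\zeta_\lambda\mathbf q^{a(\lambda)}$ with a root of unity $\zeta_\lambda$. We call $\frakm$ \emph{bounded} if, at each $s$, we have $\mathbf q^{a(\lambda)}\in\frakm_s$ for almost all $\lambda$ with $Q(\lambda)<0$ and $(\lambda,\calC_\ell)>0$.

The moduli in Theorem~\ref{thm:i4} are bounded. This is clear if each $\frakm_s$ contains a power of $\frakn_s$. A boundary divisor $\sum m_BB$ gives the ideals $\frakm_s=(\prod_Bq_{B,s}^{m_B})$. All entries of $a(\lambda)$ are at least $1$ for the $\lambda$ in question, and if $Q(\nu_j)<0$, then only finitely many of them have $a_j(\lambda)$ below a given bound. So this modulus is bounded if $m_B\leq1$ for the divisors of the isotropic rays. These are the divisors over the one-dimensional cusps.

\subsection{Special divisors}
Let $0\neq\lambda\in\Xi_\ell$, and split $a(\lambda)=a^+-a^-$ into its positive and negative parts. Put
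\[
b_\lambda=\mathbf q^{a^-}-\zeta_\lambda\mathbf q^{a^+},
\]
except that we set $b_\lambda=b_{-\lambda}$ if $a^+=0\neq a^-$. In all cases $b_\lambda/b_{-\lambda}$ is a root of unity. For $d\in\Q$ and $\mu\in L'/L$ define the local product
\[
h_s(d,\mu)=\prod_{\substack{0\neq\lambda\in\Xi_\ell\\ \lambda\equiv\mu\ (L),\ Q(\lambda)=d}}b_\lambda .
\]
Let $\varphi_\mu$ be the characteristic function of $\mu$. We write $\overline Y(d,\varphi)$ for the closure of $Y(d,\varphi)$ in $X$ if $d>0$, and put $\overline Y(d,\varphi)=0$ otherwise.

\begin{lemma}\label{lem:loc}
\begin{enumerate}
\item[(i)] For each $d_0$, only finitely many $\lambda\in\Xi_\ell$ with $Q(\lambda)\leq d_0$ have entries of both signs in $a(\lambda)$.
\item[(ii)] The product $h_s(d,\mu)$ converges near $0$ and is an equation for $2\overline Y(d,\varphi_\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $a_i>0>a_j$. The plane spanned by $\nu_i,\nu_j$ has Gram matrix $-\left(\begin{smallmatrix}g_1&g_2\\g_2&g_3\end{smallmatrix}\right)$ with $g_1,g_3\geq0$ and $g_2>\sqrt{g_1g_3}$. Its orthogonal complement is positive definite. Projecting $\lambda$ to the plane gives
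\[
2Q(\lambda)\geq\frac{g_3a_i^2+2g_2|a_ia_j|+g_1a_j^2}{g_2^2-g_1g_3}.
\]
This bounds the non-zero integers $a_i$ and $a_j$. Every non-zero entry of $a(\lambda)$ belongs to such a pair.

(ii) By (i), almost all factors have the form $1-\zeta\mathbf q^a$ with $a\geq0$, and each $a$ occurs at most $2N_\ell$ times. So the product converges. If $d\leq0$, entries of both signs do not occur and the product is a unit.

Let $d>0$. No factor is divisible by a coordinate, and the factors cut out simply the divisors $\lambda^\perp$ with $\lambda\in\mu+L$, $Q(\lambda)=d$ and $(\lambda,\ell)=0$. It remains to see that no other component comes near the origin. Suppose that $\lambda\in L'$ has norm $d$ and is orthogonal to $z\in\calH_\ell$. The projection of $\ell$ to the positive definite space $L_\R\cap z^\perp$ has norm $1/(4|Q(y)|)$. The Cauchy--Schwarz inequality gives $(\lambda,\ell)^2\leq d/|Q(y)|$. As $|Q(y)|\to\infty$ for $\mathbf q\to0$, the integer $(\lambda,\ell)$ vanishes if $z$ is near the origin.
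\end{proof}

We can now define, for every $d\in\Q$,
\begin{align*}
[Z(d,\varphi_\mu)]_\frakm={}&\big[\overline Y(d,\varphi_\mu),(h_s(d,\mu)^{1/2})\big]+\sum_B\beta_B(d,\varphi_\mu)\big[B,(q_{B,s})\big]\\
&-\frac{\delta_{d,0}}2\varphi_\mu(0)[\calT]_\frakm\ \in\Cl_\frakm(X)_\C ,
\end{align*}
and we extend this linearly to $S_L$. If $\frakm$ is bounded, these classes vanish for $d\ll0$.

\begin{theorem}\label{thm:high}
For every bounded modulus $\frakm$ we have
\[
A_\frakm=\sum_d[Z(d)]_\frakm\,q^d\in M^!_{1+n/2}(\omega_L^\vee)\otimes\Cl_\frakm(X)_\C .
\]
\end{theorem}

\begin{proof}
Take $f$ and the normalized $\Psi$ as in the proof of Theorem~\ref{thm:mod}. Fix $s$ and a Weyl chamber $W$ which meets the interior of $\sigma$. If $(\lambda,W)>0$, then $a^+\neq0$ and $1-e((\lambda,z))=\mathbf q^{-a^-}b_\lambda$. By Lemma~\ref{lem:loc}(i), we have $a^-=0$ for almost all such $\lambda$ with $c_\lambda\neq0$. Since $\rho_{\ell,W}$ is rational, \eqref{eq:prod} becomes
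\begin{equation}\label{eq:chart}
\Psi^2=\zeta\prod_{j=1}^nq_j^{2r_j}\prod_{0\neq\lambda\in\Xi_\ell}b_\lambda^{c_\lambda},\qquad
r_j=(\rho_{\ell,W},\nu_j)+\sum_{(\lambda,W)>0>(\lambda,\nu_j)}c_\lambda(\lambda,\nu_j),
\end{equation}
with a root of unity $\zeta$. Apart from finitely many factors, the product converges normally near $0$ and also $\frakn_s$-adically.

Only finitely many walls meet the interior of $\sigma$, so $\nu_j$ lies in the closure of some chamber $W'$. By \eqref{eq:wall} and Lemma~\ref{lem:weyl},
\[
r_j=(\rho_{\ell,W'},\nu_j)=\{f,\beta_{\ell,\nu_j}\}.
\]
Hence $B$ occurs in $\dv(\Psi)$ with multiplicity $\{f,\beta_B\}$, and in every chart $\prod_jq_j^{r_j}=\prod_Bq_{B,s}^{\{f,\beta_B\}}$.

Choose $d_1<0$ such that $b_\lambda\in1+\frakm_s$ whenever $Q(\lambda)<d_1$. Ideals of $\calO_s$ are $\frakn_s$-adically closed. So the part of \eqref{eq:chart} with $Q(\lambda)<d_1$ is a unit in $1+\frakm_s$, as is each $h_s(d,\mu)$ with $d<d_1$. The remaining factors $b_\lambda^{c_\lambda}$ make up the finite product $\prod_{d\geq d_1}\prod_\mu h_s(d,\mu)^{c(-d)(\mu)}$. The root of unity $\zeta$ is trivial in $\operatorname{Frac}(\calO_s)^\times\otimes\Q$. We conclude that
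\[
\{f,A_\frakm\}=\big[\dv(\Psi),(\Psi|_{\calH_\ell})\big]-\frac{c_0}2[\calT]_\frakm=0 .
\]
Proposition~\ref{prop:crit} completes the proof.
\end{proof}

Forgetting the local equations gives a modular series in the ordinary divisor class group of $X$, of the kind studied in \cite{BZ} and \cite{EGT}.

\begin{example}\label{ex:22}
Let $L$ be unimodular of signature $(2,2)$, $X=X(1)\times X(1)$, $s=(\infty,\infty)$ and $\frakm_s=\frakn_s^m$. This is the case posed in \cite[Section~6.3]{BL}. For $d>0$ the divisor $\overline Y(d)$ is the Hecke correspondence. Both boundary divisors have $\beta_B=E_2/24$. With $a,b$ running over positive integers, $h_s(d,0)^{1/2}$ is
\[
\prod_{ab=d}(q_1^a-q_2^b),\qquad\prod_{a}(1-q_1^a)(1-q_2^a),\qquad\prod_{ab=-d}(1-q_1^aq_2^b)
\]
for $d>0$, $d=0$ and $d<0$ respectively. The generating series is weakly holomorphic of weight $2$. Its pairing with $j-744$ expresses the product formula for $j(w_1)-j(w_2)$.
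\end{example}

\begin{remark}\label{rem:limit}
In Example~\ref{ex:22} with $\frakm_s=(q_1^2q_2^2)$, the class of every negative integral index is non-zero. So boundedness cannot be dropped from Theorem~\ref{thm:high}. For an arbitrary modulus $\frakm$, the theorem applies to $(\frakm_s+\frakn_s^r)$ for every $r$, and $A_\frakm$ defines a compatible system of weakly holomorphic forms. By Krull's intersection theorem, these truncations together detect all congruences modulo $\frakm_s$.
\end{remark}

\begin{thebibliography}{AMRT}

\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Bo1]{Bo1} R.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem[Bo2]{Bo2} R.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999), 219--233. Correction: Duke Math. J. 105 (2000), 183--184.

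\bibitem[BF]{BF} J.~H.~Bruinier and J.~Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004), 45--90.

\bibitem[BL]{BL} J.~H.~Bruinier and Y.~Li, \emph{Heegner divisors in generalized Jacobians and traces of singular moduli}, Algebra Number Theory 10 (2016), 1277--1300; arXiv:1508.07112.

\bibitem[BS]{BS} J.~H.~Bruinier and M.~Schwagenscheidt, \emph{Algebraic formulas for the coefficients of mock theta functions and Weyl vectors of Borcherds products}, J. Algebra 478 (2017), 38--57.

\bibitem[BZ]{BZ} J.~H.~Bruinier and S.~Zemel, \emph{Special cycles on toroidal compactifications of orthogonal Shimura varieties}, Math. Ann. 384 (2022); arXiv:1912.11825.

\bibitem[CD]{CD} F.~Campagna and G.~A.~Dill, \emph{Around the support problem for Hilbert class polynomials}, arXiv:2204.13461.

\bibitem[EGT]{EGT} P.~Engel, F.~Greer and S.~Tayou, \emph{Mixed mock modularity of special divisors}, arXiv:2301.05982.

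\bibitem[GN]{GN} V.~Gritsenko and V.~Nikulin, \emph{Automorphic forms and Lorentzian Kac--Moody algebras II}, Internat. J. Math. 9 (1998), 201--275.

\bibitem[Gr]{Gr} B.~Gross, \emph{The classes of singular moduli in the generalized Jacobian}, in: Geometry and arithmetic, Eur. Math. Soc., 2012, 137--141.

\bibitem[GKZ]{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987), 497--562.

\bibitem[HM]{HM} B.~Howard and K.~Madapusi Pera, \emph{Arithmetic of Borcherds products}, Ast\'erisque 421 (2020); arXiv:1710.00347.

\bibitem[Ku]{Ku} S.~Kudla, \emph{Another product for a Borcherds form}, Contemp. Math. 664 (2016); arXiv:1402.0443.

\bibitem[La]{La} S.~Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.

\bibitem[Ma]{Ma} S.~Ma, \emph{Quasi-pullback of Borcherds products}, Bull. Lond. Math. Soc. 51 (2019), 1061--1078.

\bibitem[McG]{McG} W.~McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. 326 (2003), 105--122.

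\bibitem[Se]{Se} J.-P.~Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem[Za]{Za} D.~Zagier, \emph{Traces of singular moduli}, in: Motives, polylogarithms and Hodge theory I, International Press, 2002, 211--244.

\end{thebibliography}

\end{document}
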